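\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\br}{\langle}
\newcommand{\kt}{\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hl}{\hat\ell}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Quantum walk on a comb\\[2mm] with teeth of random length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.}
We consider continuous time quantum walk on a comb whose teeth have independent random lengths, a fraction $\rho\in(0,1)$ of them being infinite. The finite teeth obey a tail condition whose exponent is optimal. We prove that, for almost every comb, the probability to be at time $t$ in an infinite tooth at distance $n$ is $\rho^{-3}n^{-4}\Phi(t/\rho^2n^4)+o(n^{-4})$, uniformly in $t$, with an explicit function $\Phi$. The walk does not escape along the spine, yet it is not dynamically localized. The $q$th moment of the spine coordinate is bounded for $q<3$, grows as $\log t$ for $q=3$ and grows as $t^{(q-3)/4}$ for $q>3$. We find the prefactors in closed form.

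\tableofcontents

\section{Introduction}

A comb is a line (the spine) with a path (a tooth) attached at each vertex. It is one of the simplest graphs on which one can follow the effect of inhomogeneous geometry on transport. Classical random walk on combs with teeth of independent random length was analysed in \cite{DJW}.

David and Jonsson \cite{DJ1} solved the quantum walk on the regular comb, where all teeth are infinite. There the walker escapes ballistically, with probability about $0.63$ into the teeth and otherwise along the spine. They proposed random teeth as the next problem and suggested that these could act as a random potential. In \cite{DJ2}, the work closest to ours, they treat the case where each tooth is either absent or infinite. Using a mapping onto an Anderson chain, together with simulations, they conclude that the walker cannot go to infinity along the spine and is trapped with positive probability. They also study the trapping and escape probabilities at large time. We claim no priority for these conclusions, nor for the form of the escape law at $t=\infty$ in that model.

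The purpose of this paper is to determine the distribution of the walker along the spine at large distance for \emph{all} times, with proofs, and for a general distribution of tooth lengths. It turns out that the analogy with a random potential fails for the moments of the position. In the one-dimensional Anderson model all moments stay bounded. On the random comb those of order $q\geq3$ diverge, because of the energy $E=0$. Transport caused by such a critical energy is known for random polymers \cite{JSS,JS} and for several other chains \cite{DKS,LWZ,NX}. The exponents found here are different, since the teeth absorb the wave. Our asymptotic formulas hold for almost every comb, include the constants, and involve no time average.

In the next section we define the model. In Section 3 we reduce the Green function to a problem on the spine and introduce a monotone current. Section 4 begins with the precise results and then derives them, treating low, intermediate and high energies in turn. An estimate on products of random matrices and two calculations are placed in the Appendices. One of the calculations shows that on the regular comb the escape probability into tooth $n$ decays as $|n|^{-3}$, and not as $n^{-4}$ as stated in \cite{DJ1}. Any amount of disorder therefore changes this exponent.

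\section{Continuous time quantum walk on a random comb}

Let $\ell_n$, $n\in\mathbb Z$, be independent copies of a random variable $\ell$ with values in $\{0,1,2,\dots,\infty\}$. The comb has the vertices $(n,j)$ with $j$ an integer, $0\le j\le\ell_n$. Edges join $(n,j)$ to $(n,j+1)$ and $(n,0)$ to $(n+1,0)$. The vertices with first coordinate $n$ form \emph{column} $n$, and $\Pi_n$ is the projection onto this column. We put $\chi_n=1$ if $\ell_n=\infty$ and $\chi_n=0$ otherwise. Except in Section 4.7 and Appendix C we assume
\begin{equation}\label{hyp}
0<\rho=\PP(\ell=\infty)<1,\qquad \EE[\ell^\beta;\,\ell<\infty]<\infty\quad\text{for some }\beta\in(\tfrac12,1].
\end{equation}
The model of \cite{DJ2} is the case $\ell\in\{0,\infty\}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{lmax}
\ell_k\le|k|^{1/\beta}\quad\text{for all but finitely many $k$ with }\ell_k<\infty .
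\end{equation}

The Hamiltonian is $(Hu)(x)=\sum_{y\sim x}(u(x)-u(y))$. Our comb is a subgraph of the regular one, whose spectrum is $[0,16/3]$ \cite{DJ1}, so $0\le H\le16/3$. As in \cite{DJ1} the walk starts at the foot $o=(0,0)$ of an infinite tooth, i.e.\ we condition on $\ell_0=\infty$. This multiplies probability bounds by at most $1/\rho$, and we will not mention it again. We are interested in
\begin{equation}
p_t(n)=\|\Pi_n\ee^{-\ii tH}|o\kt\|^2,\qquad M_q(t)=\sum_n|n|^q\,p_t(n).
\end{equation}
The spectral measure of $|o\kt$ is denoted by $\mu$. The letters $c,C$ stand for positive constants which depend only on the law of $\ell$ and may change from line to line. Constants implied by $O(\cdot)$ may also depend on the comb, but never on $t$.

\section{The Green function of $H$}

\subsection{Reduction to the spine}

Write $E=E(\theta)=2-2\cos\theta$ with $\Im\theta>0$, and $\hl=\ell+\frac12$. Suppose that $(H-E)u=0$ in column $n$, and that $u$ does not grow exponentially if the tooth is infinite. Put $u_n=u(n,0)$. The equations with $j\geq1$ give $u(n,j)=f_{\ell_n}(j)u_n$, where
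\begin{equation}\label{f}
f_\infty(j)=\ee^{\ii\theta j},\qquad f_\ell(j)=\frac{\cos((\hl-j)\theta)}{\cos(\hl\theta)} .
\end{equation}
The equation at $(n,0)$ becomes
\begin{equation}\label{rec}
u_{n+1}+u_{n-1}=(2+V_n)u_n,\qquad V_n=v_{\ell_n}(\theta),
\end{equation}
with $v_\ell=1-E-f_\ell(1)$, that is
\begin{equation}\label{v}
v_\infty=\ee^{-\ii\theta}-1,\qquad v_\ell=\cos\theta-1-\sin\theta\,\tan(\hl\theta).
\end{equation}
For $\ell\in\{0,\infty\}$ this is the reduction of \cite{DJ2}.

Let $G(x,y)=\br x|(H-E)^{-1}|y\kt$ and $G_n=G((n,0),o)$. Then $G((n,j),o)=f_{\ell_n}(j)G_n$ and
\begin{equation}\label{Geq}
(2+V_n)G_n-G_{n+1}-G_{n-1}=\delta_{n,0}.
\end{equation}
For almost every real $\theta$, all the $G(x,y)$ have finite boundary values, which satisfy the same equations. We use the same notation for them. Since $H$ is real, $G$ is symmetric and $\theta\to-\theta$ conjugates the boundary values.

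\subsection{A monotone current}

For a complex number $\zeta$ of modulus one we define
\begin{equation}
J_n(u)=\Re\big[\zeta\,\bar u_n(u_n-u_{n+1})\big].
\end{equation}
If \eqref{rec} holds at $n$, then
\begin{equation}\label{dJ}
J_{n-1}-J_n=\Re\zeta\;|u_n-u_{n-1}|^2+\Re(\zeta V_n)\,|u_n|^2 .
\end{equation}
Let $\mathcal E(u)$ be the sum of $|u(x)-u(y)|^2$ over all edges. A subscript $>n$ restricts sums to the vertices in the columns $k>n$ and to the edges touching them. Summation by parts gives three identities:
\begin{align}
v_\ell&=\sum_{0\le j<\ell}|f_\ell(j+1)-f_\ell(j)|^2-E\sum_{0\le j\le\ell}|f_\ell(j)|^2,\label{id1}\\
\bar u_n(u_n-u_{n+1})&=\mathcal E_{>n}(u)-E\|u\|_{>n}^2,\label{id2}\\
\overline{G(y,y)}&=\mathcal E(u)-E\|u\|^2 .\label{id3}
\end{align}
In the last two, $u=G(\cdot,y)$, and in \eqref{id2} the vertex $y$ lies in a column $k\le n$. We always choose $\zeta$ so that $\Re\zeta\ge0$ and $\Re(-\zeta E)\ge0$. Then both terms in \eqref{dJ} are nonnegative, and for $u=G(\cdot,o)$
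\begin{equation}\label{mono}
|G_0|\ \ge\ J_0\ \ge\ J_1\ \ge\ \dots\ \ge\ 0 .
\end{equation}
Two choices will be needed.

\emph{First choice.} For $\Im E>0$ take $\zeta=\ii$. Then $J_n=\Im(\bar u_nu_{n+1})$ is the usual current. For $u=G(\cdot,y)$, \eqref{id2}, its mirror image and \eqref{id3} give
\begin{equation}\label{cur}
J_n=\Im E\,\|u\|^2_{>n}\quad\text{or}\quad -J_n=\Im E\,\|u\|^2_{\le n},\qquad |J_n|\le\Im G(y,y),
\end{equation}
according as $y$ lies to the left or to the right of the edge $(n,n+1)$. For real $\theta\in(0,\pi)$ the finite teeth have real $v_\ell$, and \eqref{dJ} reads
\begin{equation}\label{abs}
J_{n-1}-J_n=\chi_n\sin\theta\,|u_n|^2 .
\end{equation}

\emph{Second choice.} For small $\theta$ with $\Im\theta\ge0$ put $\omega=2\sin(\theta/2)$, so that $E=\omega^2$ and $\Im\omega\ge0$. Take $\zeta=\ii\bar\omega/|\omega|$. Then $\Re\zeta=\Im\omega/|\omega|$ and $\Re(-\zeta E)=|\omega|\Im\omega$ have the required sign, and
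\begin{equation}\label{zv}
\Re(\zeta v_\infty)=|\omega|\Re\ee^{-\ii\theta/2}\ge|\theta|/2 .
\end{equation}
The two choices agree for real $\theta>0$.

\subsection{The spectral measure on $[0,4]$}

Let $0<\Re\theta<\pi$. By \eqref{id3} and \eqref{id1}, $\Im G_0\ge\Im E\,\|\Pi_0G(\cdot,o)\|^2=-\Im v_\infty\,|G_0|^2$. Hence
\begin{equation}\label{G0}
|G_0|\le1/\sin(\Re\theta).
\end{equation}
It follows that $\mu$ is absolutely continuous on $(0,4)$. At $E=4+\ii\eta$ with small $\eta$ we have $\sin(\Re\theta)\ge c\sqrt\eta$, so
\begin{equation}\label{thr}
\mu([4-\eta,4+\eta])\le2\eta\,\Im G_0\le C\sqrt\eta .
\end{equation}
The same holds at $E=0$. Thus $\mu$ is absolutely continuous on the closed interval $[0,4]$.

\subsection{Transfer matrices for $E\geq4$}

The energies $4\le E\le16/3$ correspond to $\theta=\pi+\ii\gamma$ with $\gamma\in[0,\log3]$. There $|f_\ell(j)|\le\ee^{-\gamma j}$, and $v_\ell$ equals
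\begin{equation}\label{W}
W_\ell(\gamma)=-1-\cosh\gamma-\sinh\gamma\,\coth(\hl\gamma),\qquad W_\infty(\gamma)=-1-\ee^\gamma .
\end{equation}
The function $x\coth x$ has a bounded derivative, so $W_\ell$ is bounded and Lipschitz in $\gamma$, uniformly in $\ell$. For finite $\ell$ we have $W_\ell<W_\infty$. Therefore the random variable $W_\ell(\gamma)$ is never almost surely constant.

Put $U_k=(u_{k+1},u_k)$. The following \emph{box estimate} is proved in Appendix A.

\medskip
{\it There are constants $\delta_0,a,\sigma\in(0,1]$ with the following property. Let $\gamma\in[0,\log3]$ and let $w$ be a complex function with $\sup_\ell|w(\ell)-W_\ell(\gamma)|\le\delta_0$. Let $D(x,L)$ be the largest number such that every solution of \eqref{rec} with $V_k=w(\ell_k)$ satisfies
\begin{equation}\label{D}
\|U_{x-L}\|^2+\|U_{x+\lfloor\sigma L\rfloor}\|^2\ge D(x,L)\,\|U_x\|^2 .
\end{equation}
Then}
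\begin{equation}\label{box}
\PP\big(D(x,L)<\ee^{2aL}\big)\le C\ee^{-aL}.
\end{equation}
We fix $K\ge1$ such that all the one-step transfer matrices $U_{k-1}\mapsto U_k$ which occur here, and their inverses, have norm at most $\ee^K$.

\section{The probability amplitudes}

We first state the results. For $\Im\kappa\ge0$ let $m=m(\kappa)=\sqrt{-\ii\kappa}$ with $\Re m\geq0$, and define
\begin{equation}\label{Phi}
\Psi_\tau(y)=\frac1{2\pi}\int_{-\infty}^\infty m\,\ee^{-m}\,\ee^{\ii\kappa y-\ii\tau\kappa^2}d\kappa,\qquad
\Phi(\tau)=\int_0^\infty|\Psi_\tau(y)|^2dy .
\end{equation}
We will see that $\Phi$ is continuous, with $\Phi(0)=0$ and $\Phi(\infty)=3/2\pi$. Under assumption \eqref{hyp}, statements I--III hold for almost every comb.

\medskip\noindent{\bf I. The scaling law.} {\it We have
\begin{equation}\label{main}
\lim_{|n|\to\infty}\ \sup_{t\ge0}\ \Big|\,n^4p_t(n)-\frac{\chi_n}{\rho^3}\,\Phi\Big(\frac t{\rho^2n^4}\Big)\Big|=0 .
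\end{equation}
Moreover, for every $N$, uniformly in $t\ge0$ and $n\ne0$,}
\begin{equation}\label{tail}
p_t(n)\le Cn^{-4}\exp\big(-c|n|(1+t)^{-1/4}\big)+O(|n|^{-N}).
\end{equation}

\noindent{\bf II. The moments.} {\it For $0<q<3$, $M_q(t)$ is bounded. As $t\to\infty$,
\begin{equation}\label{mom}
M_3(t)\sim\frac3{4\pi\rho^2}\log t,\qquad M_q(t)\sim K_q\,\rho^{-(q+1)/2}\,t^{(q-3)/4}\quad(q>3),
\end{equation}
where $\sim$ means that the ratio tends to $1$, and}
\begin{equation}\label{Kq}
K_q=\frac{q\,\Gamma(q+1)\,\Gamma\big(\frac{q+1}8\big)}{6\pi\,2^{(q+1)/4}\,(q-3)\,\Gamma\big(\frac{3(q+1)}8\big)} .
\end{equation}

\noindent{\bf III. Trapping.} {\it The measure $\mu$ is absolutely continuous on $[0,4]$. On $(4,16/3]$ it is pure point and has positive mass. If $P$ is the spectral projection onto $E>4$, then}
\begin{equation}\label{loc}
\sup_t\|\Pi_n\ee^{-\ii tH}P|o\kt\|=O(\ee^{-c|n|}).
\end{equation}

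\noindent{\bf IV. The tail condition.} {\it If $0<\rho<1$ and $\EE[\ell^{1/2};\ell<\infty]=\infty$, then \eqref{main} fails almost surely.}

\medskip
The law of the comb is symmetric under $n\to-n$, so in the estimates we take $n>0$.

\subsection{An integral representation}

The real measure $\br x|1_{(\cdot)}(H)|o\kt$ is absolutely continuous with respect to $\mu$. By Section 3.3 it has the density $\pi^{-1}\Im G(x,o)$ on $[0,4]$. For an interval $I\subset[0,\pi]$ we therefore have
\begin{equation}\label{rep}
A^I_t(x):=\br x|\ee^{-\ii tH}1_{E(I)}(H)|o\kt=\frac1{2\pi\ii}\int_{I\cup(-I)}G(x,o)\,\ee^{-\ii tE(\theta)}\,2\sin\theta\,d\theta .
\end{equation}
In an infinite tooth $G((n,j),o)=\ee^{\ii\theta j}G_n$, so the amplitudes are Fourier coefficients. Bessel's inequality gives
\begin{equation}\label{bessel}
\sup_t\|\Pi_nA_t^I\|^2\le\frac4\pi\int_I\sin^2\theta\,|G_n|^2d\theta\qquad(\chi_n=1).
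\end{equation}
We fix $b$ with $\frac12<b<\beta$ and put
\begin{equation}
r_n=n^{-1/b},\qquad \alpha=1-\frac1{2b}\in(0,\tfrac12),
\end{equation}
so that $n\sqrt{r_n}=n^\alpha$. In column $n$ we treat separately $0\le\theta\le r_n$, $r_n<\theta\le\pi$, and $E>4$. Only the first range will contribute.

\subsection{Energy close to $0$}

\subsubsection{Absorption in one block}

Let $\theta\neq0$ be small with $\Im\theta\ge0$, and take the second choice of $\zeta$. Put $\delta^2=\rho/192$ and $L=\lfloor\delta|\theta|^{-1/2}\rfloor$. We call the block $\{x+1,\dots,x+L\}$ \emph{regular} if it carries at least $\rho L/2$ infinite teeth and $|V_k|\le2|\theta|$ on it. We claim that every solution of \eqref{rec} on a regular block satisfies
\begin{equation}\label{block}
J_x-J_{x+L}\ \ge\ cX^2/L\ \ge\ c|J_x|,\qquad X=|u_x|+L|u_{x+1}-u_x| .
\end{equation}

The second inequality follows from the definition of $J_x$. For the first, let $d=u_{x+1}-u_x$ and $\lambda_k=u_x+(k-x)d$. Then
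\[
u_k-\lambda_k=\sum_{x<i<k}(k-i)V_iu_i .
\]
Since $|V_i|\le2\delta^2/L^2$, we have $|u_k-\lambda_k|\le\delta^2\max|u|$ for $x\le k\le x+L$. Hence $\max|u|\le2X$ and $|u_k-\lambda_k|\le\rho X/96$.

If $|u_x|\ge2L|d|$, then $|\lambda_k|\ge X/3$ on the whole block. Otherwise $L|d|\ge X/3$ and $|\lambda_k|=|d|\,|k-k_*|$ for some complex $k_*$. In that case $|\lambda_k|\ge\rho X/48$ except at $\rho L/8+1\le\rho L/4$ sites at most. In both cases $|u_k|\ge\rho X/96$ at $\rho L/4$ or more of the infinite teeth. Summing \eqref{dJ} and using \eqref{zv} and $|\theta|\ge c/L^2$ proves \eqref{block}.

\subsubsection{Decay of the Green function}

Consider the window $|k|\le2|\theta|^{-b}$. By \eqref{lmax} its finite teeth have length $O(|\theta|^{-b/\beta})=o(1/|\theta|)$. So by \eqref{v}, as $\theta\to0$,
\begin{equation}\label{Vsmall}
V_k=-\ii\theta\chi_k+o(|\theta|)\quad\text{uniformly in the window.}
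\end{equation}
For small $\theta$ the window lies in $[-L^2,L^2]$. By Hoeffding's inequality, the probability that some block of length $L$ in this interval has fewer than $\rho L/2$ infinite teeth is at most $3L^2\ee^{-\rho^2L/2}$. This is summable in $L$. Almost surely, then, all blocks in the window are regular once $|\theta|$ is small enough.

We apply \eqref{block} to $u=G(\cdot,o)$. Together with \eqref{mono} it gives
\[
J_{x+L}\le(1-c)J_x,\qquad |G_x|^2\le CLJ_x\qquad(0\le x\le|\theta|^{-b}).
\]
At $x=0$ we get $|G_0|^2\le CLJ_0\le CL|G_0|$, so $J_0\le|G_0|\le CL$. Iterating, we find almost surely a $\theta_0>0$ such that
\begin{equation}\label{Gbound}
|G_k|\le C|\theta|^{-1/2}\ee^{-c|k||\theta|^{1/2}}\qquad\text{for }\ |\theta|\le\theta_0,\ \ \Im\theta>0,\ \ |k|\le|\theta|^{-b}.
\end{equation}
The bound extends to the boundary values. For large $n$ it applies to $G_n$ whenever $|\theta|\le r_n$.

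\subsubsection{The continuum limit}

We next show that, almost surely, for almost every real $\kappa$,
\begin{equation}\label{Glim}
\frac1n\,G_n\Big|_{\theta=\kappa/\rho n^2}\ \longrightarrow\ \frac{\ee^{-m(\kappa)}}{2m(\kappa)}\qquad(n\to\infty).
\end{equation}
At this value of $\theta$, let $F_n$ be the piecewise linear function with $F_n(k/n)=G_k/n$. In the sense of distributions, \eqref{Geq} says that
\[
-F_n''+\frac1n\sum_kn^2V_k\,F_n(k/n)\,\delta_{k/n}=\delta_0 .
\]
Since $2b>1$, the estimates \eqref{Vsmall} and \eqref{Gbound} apply on any fixed compact interval when $n$ is large. On that interval $n^2V_k=-\ii\kappa\chi_k/\rho+o(1)$, and $F_n$ is bounded by a constant which does not depend on the interval. By the equation, $F_n'$ has locally bounded variation, uniformly in $n$. So the $F_n$ are locally uniformly Lipschitz.

The law of large numbers gives $n^{-1}\sum_k\chi_k\delta_{k/n}\to\rho\,dx$. Every subsequential limit $F$ of the $F_n$ is thus a bounded solution of $-F''-\ii\kappa F=\delta_0$. The only such solution is $\ee^{-m|x|}/2m$, and \eqref{Glim} follows. Kernels of this form are familiar from continuum comb models, see e.g.\ \cite{IMS}.

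\subsection{Intermediate energy}

Here we show that almost surely, for every $N$,
\begin{equation}\label{mid}
\sup_t\big\|\Pi_nA_t^{(r_n,\pi]}\big\|=O(n^{-N}).
\end{equation}
Throughout this subsection $\theta$ is real, $\zeta=\ii$, and $n$ is large.

\subsubsection{Opaque blocks}

Call a block $\{x+1,\dots,x'\}$ \emph{$\lambda$-opaque} if for every solution of \eqref{rec} on it there is a $k\in[x,x']$ with $J_x-J_{x'}\ge\lambda|J_k|$. Consider a Green function whose source is outside the block. Its current has a fixed sign and is monotone in the block. So the current leaving a $\lambda$-opaque block is at most $(1+\lambda)^{-1}$ times the current entering it. This is true in both directions.

Put $L_n=\lfloor n^{1/8}\rfloor$ and $\epsilon=\pi-\theta$. We find opaque blocks in three ways.

\medskip\noindent
(i) $r_n\le\theta\le n^{-1/2}$. A regular block is $c$-opaque by \eqref{block}. Its length is at most $\theta^{-1/2}$. The condition $|V_k|\le2\theta$ can fail only at a finite tooth with $\hl\theta>1/2$. The block contains such a tooth with probability at most $C\theta^{\beta-1/2}$. Hence a block is regular with probability tending to $1$.

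\medskip\noindent
(ii) $n^{-1/2}<\theta<\pi-n^{-1/2}$. Two adjacent infinite teeth at $k,k+1$ form a $(\sin\theta)$-opaque block, by \eqref{abs} and $|J_k|\le|u_k|^2+|u_{k+1}|^2$. This has probability $\rho^2$.

\medskip\noindent
(iii) $\ee^{-aL_n}\le\epsilon\le n^{-1/2}$. For finite $\ell$ we have
\[
v_\ell=-1-\cos\epsilon-\sin\epsilon\,\cot(\hl\epsilon),\qquad W_\ell(0)=-2-1/\hl .
\]
So $|v_\ell-W_\ell(0)|\le C\epsilon$ if $\hl\epsilon\le1$, and the same bound holds for $\ell=\infty$. Let $w(\ell)=v_\ell$ in these cases and $w(\ell)=W_\ell(0)$ otherwise. The box estimate applies to $w$ with $\gamma=0$.

Consider the block $[x-L_n,\,x+\lfloor\sigma L_n\rfloor+1]$. We have $V_k=w(\ell_k)$ throughout it, except with probability at most $CL_n\epsilon^\beta\le Cn^{-1/8}$. By \eqref{box}, the following therefore holds with probability at least $\rho^4/2$: the inequality \eqref{D} is valid for the true potential with $D\ge\ee^{2aL_n}$, and the first two and last two teeth of the block are infinite. By \eqref{abs} the loss of current in the block is then at least
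\[
\sin\epsilon\;\ee^{2aL_n}\|U_x\|^2\ge|J_x| ,
\]
so the block is $1$-opaque.

\medskip
In each case we have found a length $\Lambda=o(n)$ and a number $\lambda\le1$, with $n\lambda/\Lambda\ge cn^\alpha$, such that a block of length $\Lambda$ is $\lambda$-opaque with probability at least $c$.

Let $h=\lfloor n/2\rfloor$. Fill each of the intervals $[1,h]$ and $[h+1,n-1]$ with as many disjoint blocks of length $\Lambda$ as possible. Let $\nu_1,\nu_2$ be the numbers of $\lambda$-opaque blocks in the two intervals, and put
\[
R(\theta)=(1+\lambda)^{-\min(\nu_1,\nu_2)} .
\]
For $\epsilon<\ee^{-aL_n}$ put $R=1$. Different blocks are independent, so in cases (i)--(iii)
\[
\EE R\le2(1-c\lambda)^{cn/\Lambda}\le2\ee^{-cn^\alpha}.
\]
By Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{R}
\int_{r_n}^\pi R\,d\theta=O(n^{-N})\quad\text{for every }N.
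\end{equation}

\subsubsection{From currents to amplitudes}

For any vertex $x$ in column $n$, \eqref{cur} and the definition of $R$ give
\begin{equation}\label{JR}
J_h(G(\cdot,o))\le R\,\Im G(o,o),\qquad|J_h(G(\cdot,x))|\le R\,\Im G(x,x).
\end{equation}
If tooth $n$ is infinite, then by \eqref{abs}, \eqref{JR} and \eqref{G0},
\[
\sin^2\theta\,|G_n|^2\le\sin\theta\;J_h(G(\cdot,o))\le R .
\]
Now \eqref{mid} follows from \eqref{bessel} and \eqref{R}.

If tooth $n$ is finite we start from the identity
\[
\Im G(x,o)=\Im E\sum_yG(x,y)\overline{G(y,o)}\qquad(\Im E>0).
\]
We split the sum at the edge $(h,h+1)$ and apply the Cauchy--Schwarz inequality and \eqref{cur} to each part. Letting $\Im E\to0$ and using \eqref{JR}, we get
\[
|\Im G(x,o)|\le2\sqrt{R\;\Im G(x,x)\,\Im G(o,o)} .
\]
We have $\int\Im G(x,x)\,dE\le\pi$, and $\Im G(o,o)\,dE\le2\,d\theta$ by \eqref{G0}. A second use of the Cauchy--Schwarz inequality gives
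\[
\big|A_t^{(r_n,\pi]}(x)\big|^2\le\frac8\pi\int_{r_n}^\pi R\,d\theta .
\]
By \eqref{lmax} the column has at most $n^2$ vertices, so \eqref{mid} holds in this case too.

\subsection{Energy $E>4$}

We now prove III. The method is the elimination of double resonances, as in \cite{BS,Bucaj,JZ}. What has to be added is that the potential depends on the energy, and that the states spread far into the teeth as $E\downarrow4$.

\subsubsection{One of two boxes is good}

Let $L=\lfloor n/4\rfloor$ and $L'=\lfloor aL/8K\rfloor$. Write $D_0(\gamma)=D(0,L)$ and $D_n(\gamma)=D(n,L')$ for the potential $W_{\ell_k}(\gamma)$. These two functions depend on disjoint sets of teeth. Put
\[
Z=\{\gamma\in[0,\log3]:\ D_0(\gamma)<\ee^{2aL}\}.
\]
We claim that almost surely, for all large $n$,
\begin{equation}\label{either}
D_n(\gamma)\ge\tfrac12\ee^{2aL'}\qquad\text{for all }\gamma\in Z .
\end{equation}

By \eqref{box} and Fubini's theorem, $Z$ has Lebesgue measure at most $\ee^{-aL/2}$, except with probability $C\ee^{-aL/2}$.

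By \eqref{lmax} we may assume that the finite teeth in the first box have length at most $n^2$. In the variable $z=\ee^\gamma$,
\[
W_\ell=-1-\frac{z^{2\ell+3}-1}{z(z^{2\ell+1}-1)},\qquad W_\infty=-1-z .
\]
The number $D_0$ is the smallest eigenvalue of a real symmetric $2\times2$ matrix $B(z)$, whose entries are rational functions of degree at most $Cn^3$. Membership of $Z$ is decided by the signs of the trace and the determinant of $B(z)-\ee^{2aL}$. Hence $Z$ is a union of at most $Cn^3$ intervals.

The midpoints of these intervals are independent of $D_n$. By \eqref{box}, $D_n\ge\ee^{2aL'}$ at all of them, except with probability $Cn^3\ee^{-aL'}$. The function $D_n$ is Lipschitz with constant at most $C\ee^{3KL'}\le C\ee^{3aL/8}$. So it varies by less than $1$ on each interval. The exceptional probabilities are summable in $n$, and \eqref{either} follows.

\subsubsection{Localization}

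By the spectral theorem, $H$ acts on the range of $P$ as multiplication by a function $2+2\cosh\gamma(\xi)$ on some space $L^2(d\xi)$, with $\gamma(\xi)\in(0,\log3]$. Let $e_{k,j}(\xi)$ represent $P|k,j\kt$. For almost every $\xi$, the function $(k,j)\mapsto e_{k,j}(\xi)$ solves the eigenvalue equation on the comb. It does not grow exponentially in any tooth, because $\sum_{j\geq1}j^{-2}\|e_{k,j}\|^2<\infty$. Thus $e_{k,0}(\xi)$ solves \eqref{rec}, and
\begin{equation}\label{edecay}
|e_{k,j}(\xi)|\le\ee^{-j\gamma(\xi)}|e_{k,0}(\xi)| .
\end{equation}
Suppose that $D(x,L)\ge D_*$ on a set $S$ of energies above $4$. Integrating \eqref{D} over $\xi$ gives
\begin{equation}\label{proj}
\|1_S(H)|x,0\kt\|^2\le4/D_* .
\end{equation}

Put $\eta=\ee^{-aL'}$. We divide the energies $E>4$ into the three sets
\[
S_1=\{\gamma\le\eta\},\qquad S_2=\{\gamma>\eta,\ \gamma\notin Z\},\qquad S_3=\{\gamma>\eta,\ \gamma\in Z\}.
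\]
By \eqref{thr}, $\mu(S_1)\le C\eta$. By \eqref{proj}, $\mu(S_2)\le4\ee^{-2aL}$. By \eqref{either}, \eqref{edecay} and \eqref{proj},
\[
\|\Pi_n1_{S_3}(H)\|^2\le\sum_j\|1_{S_3}(H)|n,j\kt\|^2\le\frac{8\,\ee^{-2aL'}}{1-\ee^{-2\eta}}\le C\ee^{-aL'}.
\]
The norm in \eqref{loc} is at most $\mu(S_1)^{1/2}+\mu(S_2)^{1/2}+\|\Pi_n1_{S_3}(H)\|$. This proves \eqref{loc}.

In the same way, for any $\eta>0$, the weight of $\ee^{-\ii tH}P|o\kt$ at height $j>j_0$ in a given tooth is at most $C\eta+2\sum_{j>j_0}\ee^{-2j\eta}$. Together with \eqref{loc}, this shows that all but an arbitrarily small part of the weight stays in a fixed finite set at all times. By the RAGE theorem \cite{CFKS}, $P|o\kt$ lies in the pure point subspace.

Finally, $\br o|H|o\kt=3$ and $\br o|H^2|o\kt=12$, so $\int E(E-4)\,d\mu=0$. The integrand is negative on $(0,4)$, and $\mu$ has no atom at $0$ or $4$. Hence $\mu$ has positive mass above $4$, which completes the proof of III.

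\subsection{Probability to be in the $n$th tooth}

Write $A_t=A_t^{[0,r_n]}$. By \eqref{mid} and \eqref{loc},
\begin{equation}\label{red}
\sqrt{p_t(n)}=\|\Pi_nA_t\|+O(n^{-N}),
\end{equation}
uniformly in $t$. It remains to study $A_t$.

\subsubsection{The upper bound}

Let $r=\min(r_n,(1+t)^{-1/2})$ and let $x$ be in column $n$. If the tooth is finite, then $\ell_nr_n\to0$ by \eqref{lmax}, so $|f_{\ell_n}(j)|\le2$ for $|\theta|\le r_n$. By \eqref{Gbound}, for either type of tooth, the integrand in \eqref{rep} is analytic and bounded in the upper half of the disc $|\theta|<r_n$. We may therefore replace the segment $[-r,r]$ by the semicircle $\theta=r\ee^{\ii\varphi}$, $0<\varphi<\pi$. On the semicircle $|\ee^{-\ii tE}|\le\ee^2$.

Suppose the tooth is infinite. On the semicircle $\|\Pi_nG(\cdot,o)\|\le C|G_n|(r\sin\varphi)^{-1/2}$, which is integrable in $\varphi$. On the rest of the contour we use \eqref{bessel}. The result is
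\begin{equation}\label{inf}
\|\Pi_nA_t\|\le Cr\,\ee^{-cn\sqrt r}+C\Big(\int_r^\infty\theta\,\ee^{-cn\sqrt\theta}d\theta\Big)^{1/2}\le Cn^{-2}\ee^{-cn\sqrt r}.
\end{equation}
If the tooth is finite, we take absolute values in the integral and obtain
\[
|A_t(x)|\le Cr^{3/2}\ee^{-cn\sqrt r}+C\int_r^\infty\theta^{1/2}\ee^{-cn\sqrt\theta}d\theta\le Cn^{-3}\ee^{-cn\sqrt r}.
\]
Since $\ell_n=o(n^2)$, this gives
\begin{equation}\label{fin}
\|\Pi_nA_t\|\le o(n^{-2})\,\ee^{-cn\sqrt r}.
\end{equation}
Now $n\sqrt r=\min(n^\alpha,n(1+t)^{-1/4})$. So \eqref{red}, \eqref{inf} and \eqref{fin} prove \eqref{tail}. They also prove \eqref{main} along the finite teeth.

\subsubsection{The scaling limit}

Let tooth $n$ be infinite. Put $\lambda=\rho n^2$, $\tau=t/\lambda^2$ and $E_\lambda(\kappa)=\lambda^2E(\kappa/\lambda)$. For a function $g$ supported in $[-\pi\lambda,\pi\lambda]$ define
\[
T_{\lambda,\tau}g(y)=\frac1{2\pi}\int g(\kappa)\,\ee^{\ii\kappa y-\ii\tau E_\lambda(\kappa)}d\kappa,\qquad
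Q_{\lambda,\tau}[g]=\frac1\lambda\sum_{j\ge0}|T_{\lambda,\tau}g(j/\lambda)|^2 .
\]
For $\lambda=\infty$ we take $E_\infty=\kappa^2$ and replace the sum by the integral over $y>0$. Thus $\Phi(\tau)=Q_{\infty,\tau}[m\ee^{-m}]$.

The substitution $\theta=\kappa/\lambda$ in \eqref{rep} gives
\[
n^4\|\Pi_nA_t\|^2=\rho^{-3}Q_{\lambda,\tau}[g_n],\qquad
g_n(\kappa)=-2\ii\lambda\sin(\kappa/\lambda)\,\frac{G_n|_{\theta=\kappa/\lambda}}n\;1_{|\kappa|\le\lambda r_n}.
\]
By \eqref{Glim}, $g_n\to m\ee^{-m}$ almost everywhere. By \eqref{Gbound}, $|g_n|\le C|\kappa|^{1/2}\ee^{-c|\kappa|^{1/2}}$. So the convergence holds in $L^2$.

By Parseval's identity, $Q_{\lambda,\tau}^{1/2}$ is a seminorm bounded by $(2\pi)^{-1/2}\|\cdot\|_2$, for all $\lambda$ and $\tau$. It is therefore enough to prove that
\begin{equation}\label{Qlim}
\sup_{\tau\ge0}\big|Q_{\lambda,\tau}[g]-Q_{\infty,\tau}[g]\big|\to0\qquad(\lambda\to\infty)
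\end{equation}
for smooth $g$ with compact support not containing $0$.

For $\tau$ in a bounded interval, $T_{\lambda,\tau}g$ converges uniformly to $T_{\infty,\tau}g$. These functions have uniformly bounded derivatives in $y$, and by one integration by parts they are uniformly $O((1+|y|)^{-1})$. So the Riemann sums converge uniformly on bounded intervals of $\tau$.

For large $\tau$, split $g=g_++g_-$ according to the sign of $\kappa$. When $\lambda$ is large, $E_\lambda'$ has the sign of $\kappa$ and is bounded away from zero on the support of $g$. Also $|E_\lambda''|\le2$. One integration by parts then bounds $|T_{\lambda,\tau}g_-(y)|$ for $y\ge0$, and $|T_{\lambda,\tau}g_+(y)|$ for $y\le0$, by a constant times $(|y|+\tau)^{-1}$. Applying Parseval's identity to $g_+$ we obtain
\begin{equation}\label{Qinf}
Q_{\lambda,\tau}[g]=\|g_+\|_2^2/2\pi+O(\tau^{-1/2}),
\end{equation}
uniformly in large $\lambda$, including $\lambda=\infty$. This proves \eqref{Qlim}, and hence \eqref{main}.

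The function $\Phi$ is continuous because the free evolution is continuous in $L^2$. Putting $t=0$ in \eqref{main} gives $\Phi(0)=0$. From \eqref{Qinf} and approximation in $L^2$,
\[
\Phi(\infty)=\frac1{2\pi}\int_0^\infty\kappa\,\ee^{-\sqrt{2\kappa}}\,d\kappa=\frac3{2\pi}.
\]

\subsubsection{Discussion}

Letting $t\to\infty$ in \eqref{main}, we see that the upper and lower limits of $p_t(n)$ both have the form
\begin{equation}\label{PT}
\Big(\frac{3\chi_n}{2\pi\rho^3}+o(1)\Big)\,n^{-4}\qquad(|n|\to\infty).
\end{equation}
This limiting value is approached on the time scale $\rho^2n^4$. By \eqref{tail}, the probability to be farther than $n$ along the spine is $O(n^{-3})$ at all times. In particular there is no escape along the spine.

\subsection{Propagation along the spine}

We now prove II. For $q<3$ the boundedness of $M_q$ is immediate from \eqref{tail}.

For $q>3$, put $x_n=nt^{-1/4}$ and write
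\[
t^{-(q-3)/4}M_q(t)=t^{-1/4}\sum_{n\neq0}|x_n|^{q-4}\,n^4p_t(n).
\]
By \eqref{tail}, the terms with $|x_n|<\varepsilon$ or $|x_n|>1/\varepsilon$ contribute an amount which tends to $0$ when first $t\to\infty$ and then $\varepsilon\to0$. In the remaining terms we use \eqref{main}, the continuity of $\Phi$ and the law of large numbers for $\chi_n$. The limit is
\begin{equation}\label{Mlim}
\frac2{\rho^2}\int_0^\infty x^{q-4}\,\Phi\Big(\frac1{\rho^2x^4}\Big)dx=\rho^{-(q+1)/2}\cdot\frac12\int_0^\infty\tau^{-(q+1)/4}\,\Phi(\tau)\,d\tau .
\end{equation}
The last integral is evaluated in Appendix B and gives \eqref{Kq}.

For $q=3$, the terms with $|n|\le1/\varepsilon$ or $|n|\geq\varepsilon t^{1/4}$ contribute a bounded amount for fixed $\varepsilon$, by \eqref{tail}. For the other terms, $n^4p_t(n)$ differs from $3\chi_n/(2\pi\rho^3)$ by an error which tends to $0$ with $\varepsilon$, uniformly in $t$. The law of large numbers gives
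\[
\sum_{0<|n|<\varepsilon t^{1/4}}\frac{\chi_n}{|n|}\sim\frac\rho2\log t ,
\]
and the first formula in \eqref{mom} follows.

\subsection{Very long finite teeth}

To prove IV we show that on \emph{every} comb, with an absolute constant $c$,
\begin{equation}\label{low}
\sup_tp_t(n)\ge cn^{-4}\qquad\text{whenever }\ell_n\ge n^2>0 .
\end{equation}
Since $H\ge0$, we have for $s,u>0$
\[
\ee^{-uH}=\int_{-\infty}^\infty\ee^{-\ii tH}\frac{u\,dt}{\pi(t^2+u^2)},\qquad s(H+s)^{-1}=\int_0^\infty s\,\ee^{-su}\ee^{-uH}du .
\]
So $s(H+s)^{-1}$ is an average of the operators $\ee^{-\ii tH}$. Also $p_{-t}=p_t$. Hence
\[
\sup_tp_t(n)\ge s^2\|\Pi_n(H+s)^{-1}|o\kt\|^2 .
\]

Take $\theta=\ii y$ with $y=n^{-2}$, so that $s=-E\ge n^{-4}$. By \eqref{v}, $\cosh y-1\le V_k\le\ee^y-1$ for all $k$. The Green function of \eqref{Geq} is then positive, and by the resolvent identity it decreases when the potential increases. Comparison with the constant potential $\ee^y-1$ gives $G_n\ge c|n|$. By \eqref{f}, $f_{\ell_n}(j)\ge\ee^{-jy}\ge1/\ee$ for $j\le n^2$. The lower bound is thus at least $c\,n^{-8}\,n^2\,n^2$, which is \eqref{low}.

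If $\EE[\ell^{1/2};\ell<\infty]=\infty$, then $\sum_n\PP(n^2\le\ell<\infty)=\infty$. By the second Borel--Cantelli lemma there are almost surely infinitely many $n$ with $n^2\le\ell_n<\infty$. These have $\chi_n=0$, so \eqref{low} contradicts \eqref{main}.

\section{Discussion}

On the regular comb the states with $E>4$ carry the walker ballistically along the spine. With random teeth these states are localized, and all the spreading at large distance comes from the bottom of the spectrum. The exponents have a simple interpretation. A wave with small wave number $\theta$ in the teeth penetrates a distance $(\rho\theta)^{-1/2}$ along the spine and needs a time $\theta^{-2}$ to do so. The wave numbers below $\theta$ carry a weight of order $\theta^{3/2}$. At time $t$ a fraction $t^{-3/4}$ of the probability is therefore found at distance $t^{1/4}$. This is the length scale of classical diffusion along the spine of a comb, but in the classical case it is reached with probability of order one.

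The formulas depend on the law of the teeth only through $\rho$. For example, $M_7(t)\sim735\,t/(4\pi\rho^4)$ for every law satisfying \eqref{hyp}. They do not extend to $\rho=1$, where $M_q$ grows as $t^q$ and \eqref{PT} is replaced by \eqref{regular} below.

Several questions remain open. We have not decided the borderline case of the tail condition, where the moment of order $\frac12$ is finite but no higher one is. Statement IV concerns \eqref{main} only, and the moment formulas \eqref{mom} may well hold without any tail condition. Our method also says nothing about $\rho=0$, where no tooth absorbs and the current is conserved.

\appendix

\section{Proof of the box estimate}

We have $U_k=T_kU_{k-1}$ with
\[
T_k=\begin{pmatrix}2+V_k&-1\\1&0\end{pmatrix},\qquad\det T_k=1,\qquad\|T_k^{\pm1}\|\le\ee^K .
\]
Write $T^{(N)}=T_N\cdots T_1$. We use the following form of Furstenberg's theorem, see \cite[Part A, Chapters II and III]{BL} and, for the verification of its hypotheses, \cite{Bucaj}.

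\medskip
{\it If the $V_k$ are real, bounded, independent, identically distributed and not almost surely constant, then $N^{-1}\EE\log\|T^{(N)}e\|$ converges to a positive limit, uniformly over real unit vectors $e$.}

\medskip
The first step is a negative moment bound of the kind used in \cite{CKM}. Fix $\gamma$ and take $V_k=W_{\ell_k}(\gamma)$. For a real matrix $T$ and a complex vector $e$ we have $\|Te\|\ge\max(\|T\Re e\|,\|T\Im e\|)$. So there is an $N_0$ such that $Y=\log\|T^{(N_0)}e\|$ satisfies $\EE Y\ge2$ for all complex unit vectors $e$. By continuity, $\EE Y\ge1$ for all complex $w$ in a neighbourhood of $W(\gamma)$ in the supremum norm.

Since $|Y|\le KN_0$, the choice $s=1/(2K^2N_0^2)$ gives
\[
\EE\,\ee^{-sY}\le1-s\,\EE Y+s^2\,\EE Y^2\le1-s/2 .
\]
By independence we can iterate this, and $\EE\|T^{(N)}e\|^{-s}$ decays exponentially in $N$. Finitely many of the neighbourhoods cover the compact set $\{W(\gamma):0\le\gamma\le\log3\}$. By Markov's inequality there are thus $\delta_0,a_0\in(0,1]$ such that, for all admissible $w$ and all complex unit vectors $e$,
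\begin{equation}\label{ld}
\PP\big(\|T^{(N)}e\|\le\ee^{a_0N}\big)\le C\ee^{-a_0N}.
\end{equation}

For the second step put $\sigma=a_0/2K$ and $L_+=\lfloor\sigma L\rfloor$. Let $S_-$ and $S_+$ be the matrices which map $U_x$ to $U_{x-L}$ and to $U_{x+L_+}$. They are independent. Let $e$ be a unit vector which minimizes $\|S_-e\|$. Since $\|S_-\|=\|S_-^{-1}\|$, two applications of \eqref{ld} show that, except with probability $C\ee^{-a_0L_+}$,
\[
\|S_-\|\ge\ee^{a_0L},\qquad\|S_+e\|\ge\ee^{a_0L_+}.
\]
Let $U=c_1e+c_2e^\perp$ be a unit vector. If $\|S_-U\|\le\ee^{a_0L/4}$, then $|c_2|\le\ee^{-3a_0L/4}$. As $\|S_+\|\le\ee^{a_0L/2}$, it follows for large $L$ that $\|S_+U\|\ge\frac12\ee^{a_0L_+}-1$. In either case one of $\|S_\pm U\|$ is at least $\ee^{aL}$ for large $L$, where $a=a_0\sigma/2\le a_0/4$. This proves \eqref{box}, small $L$ being absorbed in $C$.

\section{Calculation of $K_q$}

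Let $\nu=(q+1)/4>1$. We have to compute $K_q=\frac12\int_0^\infty\tau^{-\nu}\Phi(\tau)\,d\tau$.

In \eqref{Phi} put $z=\kappa^2$, with $\Im\kappa\ge0$. The contour then runs around the positive real $z$ axis. For $y,\tau\ge0$ we may open it up to the line $z=E+\ii\eta$, for any $\eta>0$. Indeed, $|\ee^{-\ii\tau z}|\le\ee^{\tau\eta}$ below this line, and $\Re m\ge|z|^{1/4}/\sqrt2$. We obtain
\[
\ee^{-\eta\tau}\,\Psi_\tau(y)=\frac1{2\pi\ii}\int_{-\infty}^\infty\frac{\ee^{-m}}{2m}\,\ee^{\ii\kappa y}\,\ee^{-\ii\tau E}\,dE .
\]
For $\tau<0$ the right hand side vanishes, as one sees by closing the contour upwards. Plancherel's theorem and integration over $y$ give
\[
\int_0^\infty\ee^{-2\eta\tau}\Phi(\tau)\,d\tau=\frac1{2\pi}\int_{-\infty}^\infty\frac{\ee^{-2\Re m}}{8|m|^2\,\Im\kappa}\,dE .
\]

We multiply by $\eta^{\nu-1}$ and integrate over $\eta>0$. The left hand side becomes $2^{1-\nu}\Gamma(\nu)K_q$. On the right we put $m=s(1-\ii u)$ with $s>0$ and $0<u<1$. Then $z=-m^4$ and
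\[
\Im\kappa=s^2(1-u^2),\qquad\eta=4s^4u(1-u^2),\qquad dE\,d\eta=16|m|^6\,s\,ds\,du .
\]
The integral factorizes:
\[
2^{1-\nu}\Gamma(\nu)K_q=\frac{4^{\nu-1}}\pi\int_0^\infty s^{4\nu-1}\ee^{-2s}ds\int_0^1u^{\nu-1}(1-u^2)^{\nu-2}(1+u^2)^2du .
\]
The $s$ integral is $2^{-4\nu}\Gamma(q+1)$. Expanding $(1+u^2)^2$, the $u$ integral is a sum of three Beta functions and equals
\[
\frac12\,\frac{\Gamma(\nu/2)\Gamma(\nu-1)}{\Gamma(3\nu/2-1)}\Big(1+\frac{2\nu}{3\nu-2}+\frac{\nu+2}{3(3\nu-2)}\Big)=\frac{q\,\Gamma(\nu/2)\Gamma(\nu-1)}{3\,\Gamma(3\nu/2)} .
\]
Collecting the factors gives \eqref{Kq}.

\section{The escape probability on the regular comb}

For $\rho=1$ it is shown in \cite[Section 4.3.7]{DJ1} that
\[
\lim_{t\to\infty}p_t(n)=\frac1\pi\int_0^\pi\frac{\sin^2\varphi\;|w|^{2|n|}}{\sqrt{(5+3\cos\varphi)(1-\cos\varphi)}}\,d\varphi ,
\]
where $w+w^{-1}=1+\ee^{-\ii\varphi}$ and $|w|<1$. The modulus $|w|$ tends to $1$ at \emph{both} endpoints, and nowhere else.

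Near $\varphi=0$ we have $|w|^2=1-\sqrt{2\varphi}+O(\varphi)$, and Laplace's method gives the contribution $3/(2\pi n^4)$. This is the term retained in \cite{DJ1}, and it agrees with \eqref{PT} at $\rho=1$.

Near $\varphi=\pi-\epsilon$ we have $w+w^{-1}=-\ii\epsilon+O(\epsilon^2)$, so $|w|^2=1-\epsilon+O(\epsilon^2)$. This endpoint dominates, and
\begin{equation}\label{regular}
\lim_{t\to\infty}p_t(n)\ \sim\ \frac1{2\pi}\int_0^\infty\epsilon^2\,\ee^{-|n|\epsilon}\,d\epsilon=\frac1{\pi|n|^3}\qquad(|n|\to\infty).
\end{equation}
It is this contribution from $E=4$ that disorder removes, by case (iii) of Section 4.3.1.

\end{document}
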